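\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{Standing waves for the NLS equation with competing nonlocal and local nonlinearities: arbitrary masses and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study standing waves of prescribed mass $c$ for
\[
i\partial_t\psi+\Delta\psi+\gamma(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0,\qquad \gamma\mu<0,
\]
when both nonlinearities are $L^2$-supercritical. If the attractive term has the higher order under mass-preserving dilations, we obtain infinitely many radial standing waves for every $c>0$. Earlier work gave one, in general under a smallness condition. The proof also removes the small-mass restriction for the $L^2$-supercritical Schr\"odinger--Poisson equation. For $\gamma>0>\mu$ we determine when the Pohozaev level is attained for all masses, and we find the exact threshold for existence when the two terms have the same order. If the local repulsion has the higher order, we obtain two positive solutions above the least mass of an action ground state, and no solution for small mass. This corrects a statement of Yao, Hajaiej, Sun and Wu.
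\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the NLS equation
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi+\gamma(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0\quad\text{in }\R\times\R^N .
\end{equation}
Here $N\ge2$, $0<\alpha<N$, and the Riesz kernel $I_\alpha$ is a positive multiple of $|x|^{\alpha-N}$. The Hardy--Littlewood--Sobolev, Sobolev and $L^2$-critical exponents are
\[
2_\alpha=\frac{N+\alpha}{N},\quad 2_\alpha^*=\frac{N+\alpha}{N-2},\quad 2^*=\frac{2N}{N-2},\quad \bar p=\frac{N+\alpha+2}{N},\quad \bar q=2+\frac4N .
\]
For $N=2$ we set $2^*_\alpha=2^*=\infty$; the exponents $p,q$ are always finite. The signs $\gamma<0<\mu$ occur in Slater's approximation of the Hartree--Fock model, and the signs $\gamma>0>\mu$ in models of self-gravitating condensates; see \cite{MMV,LM}.

A standing wave $\psi=e^{i\lambda t}u(x)$ corresponds to a solution $u\in H^1(\R^N)$ of
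\begin{equation}\label{eq}
-\Delta u+\lambda u=\gamma(I_\alpha*|u|^p)|u|^{p-2}u+\mu|u|^{q-2}u\quad\text{in }\R^N .
\end{equation}
Its energy is
\[
E(u)=\frac12\int|\nabla u|^2-\frac{\gamma}{2p}\int(I_\alpha*|u|^p)|u|^p-\frac\mu q\int|u|^q .
\]
One may fix the frequency $\lambda>0$, as in \cite{MS,LM}. A nontrivial solution with the least action $E(u)+\frac\lambda2\|u\|_2^2$ at that frequency is called an \emph{action ground state}. One may instead fix the mass $c>0$, which \eqref{nls} conserves, and look for
\begin{equation}\tag{$P_c$}
(\lambda,u)\in\R\times S(c)\ \text{ solving \eqref{eq}},\qquad S(c)=\{u\in H^1(\R^N):\|u\|_2^2=c\}.
\end{equation}
A solution of $(P_c)$ with the least energy is called a \emph{ground state}. All solutions lie on the Pohozaev manifold $\mathcal M(c)=\{u\in S(c):Q(u)=0\}$, where $Q$ is defined in Section 2. We write $m(c)=\inf_{\mathcal M(c)}E$.

For a single $L^2$-supercritical power, $(P_c)$ has a solution for every $c$ by Jeanjean \cite{J}, and infinitely many by Bartsch and de Valeriola \cite{BV}. With two terms, the picture depends on their signs.

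\noindent$\bullet$ \textbf{Two attractive terms.} Li \cite{Li} obtained ground states for every mass when both exponents are $L^2$-supercritical.

\noindent$\bullet$ \textbf{Competing terms.} Now the multiplier $\lambda$ may fail to be positive, and compactness may be lost. The Schr\"odinger--Poisson equation is the case $N=3$, $\alpha=p=2$, $\gamma<0<\mu$. For $10/3<q<6$, Bellazzini, Jeanjean and Luo \cite{BJL} found one solution and Luo \cite{Luo} found infinitely many, in both cases for small $c$. The same restriction appears for two competing Hartree terms in \cite{BGH}. The case $p>\bar p$, $q>\bar q$ of $(P_c)$ was studied by Yao, Hajaiej, Sun and Wu \cite{YHSW}. Their results are conveniently described by the exponents
\[
q_1=\frac{2Np}{N+\alpha},\qquad q_2=\frac{2(2p+\alpha)}{2+\alpha},\qquad q_3=2p-\frac{2\alpha}{N},
\]
which satisfy $q_1\le q_2<q_3$ for $\bar p<p\le2^*_\alpha$. For $\gamma<0<\mu$, \cite[Theorem 1.3]{YHSW} gives one radial solution under a smallness condition. For $\gamma>0>\mu$, \cite[Theorem 1.5]{YHSW} states that there is a ground state if $q<q_1$ and a smallness condition holds, or if $q_1\le q\le q_3$. It also states that there are two solutions if $q>q_3$ and $c$ is small.

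Our purpose is to remove the smallness conditions and to locate the mass thresholds that really occur. Infinitely many solutions of arbitrary mass were recently obtained for local equations on compact metric graphs and in the ball \cite{GW,So}. We know of no such result for \eqref{eq} with competing terms.

\subsection{Main results}

Some statements for $\gamma<0$ use the condition
\begin{equation}\tag{L}
N\le4,\qquad p\ge2,\qquad Np>4+2\alpha .
\end{equation}

\begin{theorem}\label{T1}
Let $\gamma<0<\mu$, $\bar p<p\le2^*_\alpha$ and $\bar q<q<2^*$.
\begin{itemize}
\item[(a)] Assume one of the following:
\begin{itemize}
\item[(i)] $q>q_3$, and $c>0$ is arbitrary;
\item[(ii)] $q>q_2$, \textup{(L)} holds, and $c>0$ is arbitrary;
\item[(iii)] $q=q_3$, and $c$ is small.
\end{itemize}
Then $(P_c)$ has radial solutions $(\lambda_k,u_k)$, $k\in\mathbb N$, with $\lambda_k>0$ and $E(u_k)\to\infty$. In case (i) this remains true for $2_\alpha<p\le\bar p$. In case (ii) there is also a positive radial solution.
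\item[(b)] Let $q\ge q_3$. If \textup{(L)} holds or $c$ is small, then $m(c)$ is attained by a nonnegative ground state with $\lambda>0$.
\item[(c)] Let $q<q_2$. There are $0<c_*<c^*$ such that $(P_c)$ has no solution for $c<c_*$, and has a nonnegative radial solution $u^-$ with $E(u^-)>0$ for every $c>c^*$. If $q\le q_1$ or \textup{(L)} holds, then for $c>c^*$ it also has a nonnegative radial solution $u^+$ with $E(u^+)<0$. Both frequencies are positive.
\end{itemize}
\end{theorem}

\begin{remark}
The Schr\"odinger--Poisson equation has $q_3=8/3$. By (a)(i), it has infinitely many radial solutions of \emph{every} mass for all $10/3<q<6$. The nonexistence for large mass that is expected in \cite{BJL} can therefore concern only low energy levels.
\end{remark}

When $q=q_3$ and $\gamma>0>\mu$, put
\begin{equation}\label{c1}
c_1=\Big(\frac{2p|\mu|}{q\gamma K_0}\Big)^{N/\alpha},\qquad
K_0=\sup_{u\in H^1\setminus\{0\}}\frac{\int(I_\alpha*|u|^p)|u|^p}{\|u\|_2^{2\alpha/N}\|u\|_q^q}.
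\end{equation}
The constant $K_0$ is finite by \eqref{HLS} below.

\begin{theorem}\label{T2}
Let $\gamma>0>\mu$, $\bar p<p<2^*_\alpha$ and $\bar q<q\le2^*$.
\begin{itemize}
\item[(a)] Let $q<q_3$. For every $c>0$, $(P_c)$ has radial solutions $(\lambda_k,u_k)$ with $\lambda_k>0$ and $E(u_k)\to\infty$. If $N\le4$ or $q\ge q_1$, then for every $c>0$ the level $m(c)$ is attained by a positive radial ground state with $\lambda>0$. If $N\ge5$ and $q<q_1$, this is true for small $c$, but $m(c)$ is not attained for large $c$.
\item[(b)] Let $q=q_3$. Then $(P_c)$ has a solution if and only if $c>c_1$. In that case it has a positive radial ground state and a sequence of radial solutions with $E(u_k)\to\infty$, all with positive frequency.
\item[(c)] Let $q>q_3$. There are $0<c_*\le c_0<c^*$ with the following properties.
\begin{itemize}
\item[(i)] $(P_c)$ has no solution for $c<c_*$.
\item[(ii)] An action ground state of mass $c$ exists if and only if $c\ge c_0$. For every $c>c_0$, $(P_c)$ has two positive radial solutions $(\lambda^\pm,u^\pm)$ with $\lambda^\pm>0$ and $E(u^-)>\max\{0,E(u^+)\}$.
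\item[(iii)] $E$ attains its infimum on $S(c)$ if and only if $c\ge c^*$. The minimum is then attained by a positive radial ground state. It is zero for $c=c^*$ and negative for $c>c^*$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
Parts (b) and (c)(i) show that \cite[Theorem 1.5(b)]{YHSW} is not correct as stated, and neither is the endpoint $q=q_3$ of \cite[Theorem 1.5(a)]{YHSW}: there is no solution at all for small $c$. The set $U$ used there to obtain two solutions is empty for small $c$. The two solutions exist for $c>c_0$ instead. Part (c)(iii) provides the global minimizer whose existence was left open in \cite{YHSW}.
\end{remark}

\begin{remark}
Theorem \ref{T2} has local antecedents. For two powers, the dependence of the ground state on the zero-frequency equation is due to Bellazzini, Forcella and Georgiev \cite{BFG}; see \cite{BGH} for two Hartree terms. Thresholds like those in (c) are known for cubic--quintic type equations \cite{KOPV,JL,CGT}. The selection of the frequency through the least action in (c)(ii) is an idea of Dovetta, Serra and Tilli \cite{DST}, developed in \cite{CGT,MZ}.
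\end{remark}

Our last theorem holds for all exponents. It replaces the one solution of \cite[Theorem 1.3]{YHSW} by arbitrarily many.

\begin{theorem}\label{T3}
Assume the signs and exponent ranges in the first line of Theorem \ref{T1} or of Theorem \ref{T2}. Fix $c>0$, an integer $l\ge1$, and the positive one of the coefficients $\gamma,\mu$. If the negative coefficient is close enough to zero, then $(P_c)$ has $l$ radial solutions with positive frequencies and distinct positive energies.
\end{theorem}

We do not decide whether solutions exist for $c_*\le c<c_0$ in Theorem \ref{T2}(c), or for $c_*\le c\le c^*$ in Theorem \ref{T1}(c). For $\gamma<0$, the large-mass problem is also left open when $q_2<q\le q_3$ and (L) fails, and at $q=q_2$ we prove only Theorem \ref{T3}.

The proofs relax the constraint to $\|u\|_2^2\le c$, as in \cite{BM}, by a penalization in the spirit of \cite{BES}. We combine it with the scaling argument of \cite{J} and with fountain-type linking \cite{BV,W}. Each minimax level then gives either a solution of $(P_c)$ with $\lambda>0$, or a solution with $\lambda=0$ and mass at most $c$. The main observation is that, when attraction has the higher order, solutions of the second kind have \emph{bounded energy}. They cannot occur at high levels, however large $c$ is.

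Section 2 develops these tools for both signs at once. Section 3 contains the proofs of the theorems.

\section{Preliminary results}

Set
\[
A(u)=\int|\nabla u|^2,\quad B(u)=\int(I_\alpha*|u|^p)|u|^p,\quad C(u)=\int|u|^q,\quad D(u)=\int|u|^2 ,
\]
and let $u_s(x)=s^{N/2}u(sx)$, $a=Np-N-\alpha$, $b=N(q-2)/2$. We write $E=\frac12A+R-F$, where $R$ is the repulsive term and $F$ the attractive one:
\[
\begin{array}{lllll}
\gamma<0<\mu: & F=\frac\mu qC, & (f,\phi)=(q,b), & R=\frac{|\gamma|}{2p}B, & (r,\rho)=(2p,a);\\[1mm]
\gamma>0>\mu: & F=\frac\gamma{2p}B, & (f,\phi)=(2p,a), & R=\frac{|\mu|}{q}C, & (r,\rho)=(q,b).
\end{array}
\]
Thus $F(tu_s)=t^fs^\phi F(u)$ and $R(tu_s)=t^rs^\rho R(u)$, with $2<\phi<f$ and $0<\rho\le r$. The Pohozaev functional is
\[
Q(u)=\frac{d}{ds}E(u_s)\Big|_{s=1}=A(u)+\rho R(u)-\phi F(u).
\]
With $\iota=\operatorname{sgn}\mu$, direct computation gives
\begin{equation}\label{exp}
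\begin{gathered}
f\rho-r\phi=\iota(N+\alpha)(q_1-q),\qquad \rho-\phi=\iota\tfrac N2(q_3-q),\\
\Theta:=(f-2)(\rho-2)-(r-2)(\phi-2)=\iota(2+\alpha)(q_2-q).
\end{gathered}
\end{equation}
We work with real functions; Lemma \ref{poh} and the nonexistence statements for $(P_c)$ hold equally for complex ones. The letter $K$ denotes positive constants, and $X$ is the radial subspace of $H^1(\R^N)$.

We call $(\lambda,u)$ a \emph{relaxed solution} if it solves \eqref{eq} and
\[
\lambda\ge0,\qquad 0<D(u)\le c,\qquad \lambda\,(c-D(u))=0 .
\]
A relaxed solution with $\lambda>0$ solves $(P_c)$.

\subsection{Inequalities and standard properties}

\textbf{(1) Gagliardo--Nirenberg inequalities} (see \cite{MS} for $B$):
\begin{equation}\label{GN}
F\le KD^{(f-\phi)/2}A^{\phi/2},\qquad R\le KD^{(r-\rho)/2}A^{\rho/2}.
\end{equation}

\noindent\textbf{(2) Hardy--Littlewood--Sobolev inequality:} $B(u)\le K\|u\|_{q_1}^{2p}$. By H\"older's inequality,
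\begin{equation}\label{HLS}
B\le KD^{\frac{N+\alpha}{N}-\frac ab}\,C^{\frac ab}\qquad\text{if }q>q_1,
\end{equation}
and the exponent of $D$ is positive.

\noindent\textbf{(3) Coulomb--Sobolev inequality} \cite[Theorem 1]{MMV}: $\int|u|^{q_2}\le KA^{\frac{\alpha}{2+\alpha}}B^{\frac{2}{2+\alpha}}$. By H\"older's inequality,
\begin{equation}\label{CS}
C\le KD^{1-t}(A+B)^t,\quad t=\frac{q-2}{q_2-2}<1,\qquad\text{if }q<q_2 .
\end{equation}

We say that the problem is \emph{coercive} if $\gamma<0$ and $q<q_2$, or if $\gamma>0$ and $q>q_3$. In that case $\rho>\phi$, $\Theta>0$, and \eqref{HLS} or \eqref{CS} gives
\begin{equation}\label{coer}
F\le KD^\kappa(A+R)^t\qquad\text{for some }\kappa>0,\ 0<t<1 .
\end{equation}

The following standard facts will be used freely. The functionals $A,D,R$ are weakly lower semicontinuous, and $E'$ is weakly sequentially continuous. The functional $F$ is weakly sequentially continuous on $X$, by the compact radial embedding. Each of $A,B,C,D$ has the Brezis--Lieb splitting property (for $B$ see \cite[Lemma 2.4]{MS}). Schwarz symmetrization preserves $C$ and $D$, does not increase $A$, and does not decrease $B$.

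\subsection{The Pohozaev identity and solutions of zero frequency}

\begin{lemma}\label{poh}
Every solution $u\in H^1(\R^N)$ of \eqref{eq} is bounded, belongs to $W^{2,s}_{\rm loc}$ for all $s<\infty$, and satisfies $Q(u)=0$. Moreover,
\begin{align}
\phi\lambda D&=(f-\phi)A+(f\rho-r\phi)R,\label{id1}\\
(\rho-2)\lambda D&=2(r-\rho)E+\Theta F.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The identity $Q(u)=0$ is known; see \cite[Lemma 2.3]{YHSW} and \cite{Li}. We recall the argument. Kato's inequality discards the repulsive term and gives
\[
|u|\le(1-\Delta)^{-1}\big((1+|\lambda|)|u|+F'(|u|)\big).
\]
Since $F$ is Sobolev subcritical, the usual bootstrap (for the Hartree term, that of \cite[Proposition 4.1]{MS}) gives $u\in L^\infty$. Then $I_\alpha*|u|^p$ and $\Delta u$ are bounded, which gives the regularity. Testing with cut-offs of $x\cdot\nabla u$, as in \cite[Proposition 3.1]{MS}, and using $A+\lambda D+rR=fF$, we get $Q(u)=0$. Both \eqref{id1} and \eqref{id2} are linear combinations of these two identities.
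\end{proof}

By the strong maximum principle, a nontrivial nonnegative solution is positive if $\gamma>0$ or $p\ge2$. The next lemma uses the classical device of averaging $\log u$ over spheres; see \cite{Lieb}.

\begin{lemma}\label{liou}
Let $N\le4$, and let $0\le V\in L^s\cap L^\infty$ for some $0<s<N/2$. Suppose that $u\in W^{2,m}_{\rm loc}$ for all $m<\infty$, and that $u>0$ and $-\Delta u+Vu\ge0$ outside a ball. Then $u\notin L^2(\R^N)$.
\end{lemma}

\begin{proof}
For large $t$, let $w(t)$ and $\bar V(t)$ be the means of $\log u$ and $V$ over $\{|x|=t\}$. Put $y=-tw'$ and $H(t)=\int_t^\infty\tau\bar V(\tau)\,d\tau$. If $N=2$, then $V\in L^1$ and $H(t)\to0$. If $N=3,4$, we may assume $s>1$, and H\"older's inequality gives $H(t)\le Kt^{2-N/s}$.

Averaging $\Delta\log u\le V-|\nabla\log u|^2$ gives $w''+\frac{N-1}{t}w'\le\bar V-(w')^2$. Hence $z=y-H$ satisfies $tz'\ge y(y-N+2)$. If $z>N-2$ at some point, then $tz'\ge(z-N+2)^2$ from there on, and $z$ blows up at a finite radius. This is impossible, so $y\le N-2+H$.

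Now $N-2<N/2$ for $N\le3$, and $H(t)/t$ is integrable at infinity for $N=4$. In both cases, integration gives $e^{w(t)}\ge t^{-N/2}/K$ for large $t$. By Jensen's inequality, the mean of $u^2$ over $\{|x|=t\}$ is at least $t^{-N}/K^2$.
\end{proof}

\begin{lemma}\label{zero}
Let $u\in H^1(\R^N)\setminus\{0\}$ solve \eqref{eq} with $\lambda=0$.
\begin{itemize}
\item[(i)] Either $\gamma<0$ and $q>q_1$, or $\gamma>0$ and $q<q_1$.
\item[(ii)] If $\phi>\rho$, then $E(u)\le KD(u)^{\kappa'}$ for some $\kappa'>0$. If $\phi\ge\rho$, then $D(u)\ge1/K$. The constants do not depend on $u$.
\item[(iii)] If the problem is coercive, then $E(u)<0$.
\item[(iv)] If $\gamma>0$ and $N\le4$, then $u$ changes sign. If $\gamma<0$ and \textup{(L)} holds, then $u$ changes sign and is not radial.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{id1} we have $(f-\phi)A=(r\phi-f\rho)R$, so $r\phi>f\rho$. Now use \eqref{exp}. Since $Q(u)=0$, it also follows that $A,R,F$ are fixed positive multiples of one another.

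(ii) Let $\phi>\rho$. If $\gamma<0$, then $a<b$ and $q>q_1$, and we use \eqref{HLS}. If $\gamma>0$, then $q<q_1\le q_2$, and we use \eqref{CS}. In both cases $A\le KD^\kappa A^t$ with $\kappa>0$ and $t<1$. Hence $E\le KA\le KD^{\kappa/(1-t)}$. By \eqref{GN} we also have $1\le KD^{(f-\phi)/2}A^{\phi/2-1}$, and therefore $D\ge1/K$. If $\phi=\rho$, then $\gamma<0$ by (i), and \eqref{HLS} reads $A\le KD^{\alpha/N}A$.

(iii) This follows from \eqref{id2}, since $\Theta>0$ and $r\ge\rho$.

(iv) If $\gamma>0$, put $V=|\mu||u|^{q-2}$. Then $V\in L^{2/(q-2)}$, and $2/(q-2)<N/2$. If $\gamma<0$, put $V=|\gamma|(I_\alpha*|u|^p)|u|^{p-2}$. Since $|u|^p\in L^1\cap L^\infty$, we have $I_\alpha*|u|^p\in L^m$ for all $m>N/(N-\alpha)$. Hence $V\in L^s$ whenever $1/s<p/2-\alpha/N$, and (L) allows $s<N/2$. In both cases $V$ is bounded. If $u$ does not change sign, then $|u|>0$ and $-\Delta|u|+V|u|\ge0$, contrary to Lemma \ref{liou}.

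Finally, let $\gamma<0$ and let $u$ be radial. For each component $\Omega$ of $\{u\ne0\}$, testing \eqref{eq} with $v=u1_\Omega$ gives $A(v)\le\mu C(v)\le KA(v)^{b/2}$, with $K$ independent of $\Omega$. Since $b>2$, there are finitely many components. By uniqueness for the radial linear ODE, $u$ cannot vanish identically outside a ball. So $u$ has a strict sign outside a ball, and Lemma \ref{liou} again gives a contradiction.
\end{proof}

\subsection{A penalized minimax theorem}

Fix $c>0$, and put $\Pi_n=(D/c)^n$ and $E_n=E+\Pi_n$. Let $\B^k$ be the closed unit ball of $\R^k$. An odd continuous map $h_0:\B^k\to X$ is \emph{admissible} if $\max D\circ h_0<c$. For such a map, let $\Gamma$ be the set of odd continuous maps $\B^k\to X$ that equal $h_0$ on $\partial\B^k$, and let
\[
\beta_n=\inf_{h\in\Gamma}\max_{\B^k}E_n\circ h .
\]
Then $\beta_n\le\max E\circ h_0+o(1)$. The minimax condition we need is
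\begin{equation}\label{mm}
\beta_n\ge\beta>\max\Big\{0,\ \max_{\partial\B^k}E\circ h_0\Big\}\qquad\text{for some $\beta$ and all large }n .
\end{equation}

\begin{lemma}\label{PS}
Assume \eqref{mm}. Then there are $u_n\in X$ such that
\begin{equation}\label{ps}
E_n(u_n)-\beta_n\to0,\qquad E_n'(u_n)\to0\ \text{in }X^*,\qquad Q(u_n)\to0,\qquad E_n'(u_n)u_n\to0 .
\end{equation}
If $k=1$ and $h_0(1)\ge0$, we may also require that the distance from $u_n$ to the nonnegative cone of $X$ tends to zero.
\end{lemma}

\begin{proof}
Fix a large $n$, and define $\Phi(\sigma,\tau,u)=E_n(e^\tau u_{e^\sigma})$ on $\R^2\times X$. This functional is even in $u$. It is $C^1$, being a smooth function of $\sigma,\tau$ and $A(u),D(u),R(u),F(u)$. Choose $h\in\Gamma$ with $\max E_n\circ h\le\beta_n+n^{-2}$, and let $T=\{(0,0)\}\times h(\B^k)$. We claim that some point within distance $2/n$ of $T$ satisfies
\[
|\Phi-\beta_n|\le2n^{-2},\qquad \|\Phi'\|<8/n .
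\]

If not, the equivariant quantitative deformation lemma \cite[Lemma 3.1]{W} gives a continuous map of $\R^2\times X$ with three properties: it commutes with $u\mapsto-u$, it fixes $\{\Phi<\beta_n-2n^{-2}\}$ pointwise, and it sends $T$ into $\{\Phi\le\beta_n-n^{-2}\}$. Write the image of $(0,0,h(\xi))$ as $(\sigma(\xi),\tau(\xi),w(\xi))$. By \eqref{mm}, the map $\xi\mapsto e^{\tau(\xi)}w(\xi)_{e^{\sigma(\xi)}}$ belongs to $\Gamma$. Its level is below $\beta_n$, a contradiction.

Let $(\sigma_n,\tau_n,w_n)$ be the point given by the claim, and put $u_n=e^{\tau_n}(w_n)_{e^{\sigma_n}}$. At this point $\partial_\sigma\Phi=Q(u_n)$ and $\partial_\tau\Phi=E_n'(u_n)u_n$. Since $\sigma_n,\tau_n\to0$, we obtain \eqref{ps}. For the last assertion, first replace $h$ by $|h|$ on $[0,1]$, extended oddly, and then change the sign of $u_n$ if necessary.
\end{proof}

The lower bounds in the next lemma use only that $R\ge0$.

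\begin{lemma}\label{link}
\textup{(i)} If $k=1$ and $h_0(1)\ne0$, then for all small $\delta>0$ we have $\beta_n\ge\delta/4$ for large $n$.

\noindent\textup{(ii)} For each $L>0$ there is $k=k(L)$, independent of $R$, such that if $A\circ h_0>L$ on $\partial\B^k$, then $\beta_n\ge L/2-1$ for large $n$.
\end{lemma}

\begin{proof}
(i) Take $\delta<A(h_0(1))$ so small that $F\le A/4$ whenever $A\le\delta$ and $D\le2c$. This is possible by \eqref{GN}. Every path from $0$ to $h_0(1)$ leaves $\{A<\delta,\ D<2c\}$. At the first exit point, $E_n\ge\min\{\delta/4,2^n\}$.

(ii) Let $(\varphi_j)$ be an orthonormal basis of $X$. By the weak continuity of $F$, there is $k$ such that $F(u)\le1$ whenever $u\perp\varphi_1,\dots,\varphi_{k-1}$, $A(u)\le L$ and $D(u)\le2c$. For $h\in\Gamma$, the set
\[
\mathcal O=\{\xi\in\B^k:A(h(\xi))<L,\ D(h(\xi))<2c\}
\]
is a symmetric open neighbourhood of $0$ whose closure misses $\partial\B^k$. By the Borsuk--Ulam theorem, there is $\xi\in\partial\mathcal O$ with $h(\xi)\perp\varphi_1,\dots,\varphi_{k-1}$. At $h(\xi)$ we have $A=L$ or $D=2c$, so $E_n\ge\min\{L/2,2^n\}-1$.
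\end{proof}

\subsection{Compactness of Palais--Smale sequences}

\begin{lemma}\label{comp}
Let $(u_n)$ be bounded in $X$, let $\lambda_n\to\lambda\ge0$, and suppose that $E'(u_n)+\lambda_nu_n\to0$ in $X^*$. Then, along a subsequence, $u_n$ converges weakly to a solution $u$ of \eqref{eq}, and $E(u_n)\to E(u)$. If $\lambda>0$, the convergence is strong.
\end{lemma}

\begin{proof}
The weak limit $u$ solves \eqref{eq}, by the weak continuity of $E'$ and symmetric criticality. Testing with $u_n$ and with $u$ gives
\[
A(u_n)+\lambda D(u_n)+rR(u_n)=fF(u_n)+o(1)\to fF(u)=A(u)+\lambda D(u)+rR(u).
\]
Each of the three terms on the left is weakly lower semicontinuous, so each converges to the corresponding term on the right.
\end{proof}

Suppose that the problem is not coercive, and exclude the case $\gamma<0$, $q=q_2$. Then either $\phi\ge\rho$, or $\gamma<0$ and $q_2<q<q_3$. Put
\[
\omega=\frac{\rho-2}{r-2}\quad\text{if $\gamma<0$ and $q_2<q\le q_3$},\qquad\omega=0\quad\text{otherwise}.
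\]
Under $u\mapsto s^{-\omega}u_s$, the quantities $A,R,F$ are multiplied by $s^{m_A},s^{m_R},s^{m_F}$, where
\[
m_A=2-2\omega,\qquad m_R=\rho-r\omega,\qquad m_F=\phi-f\omega .
\]
These exponents satisfy
\begin{equation}\label{m}
m_F>m_A>0,\qquad m_F\ge m_R,\quad\text{with equality only if $\gamma>0$ and $q=q_3$}.
\end{equation}
This is clear for $\omega=0$. In the other case $\Theta<0$, so $0<\omega<\frac{\phi-2}{f-2}<1$, $m_R=m_A$, and $m_F-m_A=-\Theta/(r-2)>0$.

\begin{proposition}\label{main}
Assume \eqref{mm}, and exclude the case $\gamma<0$, $q=q_2$. Then there is a radial relaxed solution with $\beta\le E(u)\le\max E\circ h_0$. If $k=1$ and $h_0(1)\ge0$, we can take $u\ge0$.
\end{proposition}

\begin{proof}
Take $u_n$ from Lemma \ref{PS}. Then $E_n'(u_n)=E'(u_n)+\lambda_nu_n$, where
\[
\lambda_n=\frac{2n}{c}\Big(\frac{D(u_n)}c\Big)^{n-1}\ge0,\qquad\lambda_nD(u_n)=2n\Pi_n(u_n).
\]

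\textbf{Step 1. Boundedness.} In the coercive case, \eqref{coer} and Young's inequality give $F\le\frac14(A+R)+\frac12\Pi_n+K$, with $K$ independent of large $n$. Hence $A(u_n)$ and $\Pi_n(u_n)$ are bounded. In the other cases the same conclusion follows from \eqref{ps}, \eqref{m} and the identity
\[
m_FE_n(u)-Q(u)+\omega E_n'(u)u=\frac{m_F-m_A}{2}A+(m_F-m_R)R+(m_F+2n\omega)\Pi_n .
\]
So $(u_n)$ is bounded in $X$.

\textbf{Step 2. Passage to the limit.} Since $2n\Pi_n=fF-A-rR+o(1)$ at $u_n$, the sequence $n\Pi_n(u_n)$ is bounded. Hence $\Pi_n(u_n)\to0$, and $D(u_n)<c$ for large $n$. The sequence $\lambda_n$ is bounded too: it equals $2n\Pi_n/D$ if $D(u_n)\ge c/2$, and it is at most $n2^{2-n}/c$ otherwise. We may thus assume that $\lambda_n\to\lambda\ge0$. If $\lambda>0$, the formula for $\lambda_n$ forces $D(u_n)\to c$. Lemma \ref{comp} now gives a solution $u$ with $E(u)=\lim\beta_n\ge\beta>0$ along a subsequence, and it has all the stated properties.
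\end{proof}

\section{Existence and multiplicity of standing waves}

\subsection{Lemmas common to both cases}

Proposition \ref{main} and Lemma \ref{link}(i), applied to $h_0(\xi)=\xi|v|$, give the following.

\begin{lemma}\label{mp}
Exclude the case $\gamma<0$, $q=q_2$. If some $v\in X$ has $D(v)<c$ and $E(v)<0$, then there is a nonnegative radial relaxed solution with positive energy.
\end{lemma}

\begin{lemma}\label{high}
Suppose that $\phi\ge\rho$, or that $\gamma<0$ and $q>q_2$. If $\gamma>0$ and $q=q_3$, suppose also that $c>c_1$. Then some $v\in X$ has $D(v)<c$ and $E(v)<0$, and there are radial relaxed solutions of arbitrarily large energy.
\end{lemma}

\begin{proof}
Let $L>2$ and $k=k(L)$. Choose an odd continuous map $g:\partial\B^k\to X\setminus\{0\}$ with $D\circ g<c$.

If $\gamma>0$ and $q=q_3$, we require in addition that $F\circ g>R\circ g$. To achieve this, note that the quotient in \eqref{c1} is invariant under $u\mapsto tu$. Since $c>c_1$, symmetrization and density give a nonnegative radial $w\in C_c^\infty$ with $D(w)<c$ and $F(w)>R(w)$. Put
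\[
g(\xi)=w\tanh\Big(M\sum_{j=1}^k\xi_j|x|^{2j-2}\Big).
\]
As $M\to\infty$, $|g(\xi)|$ increases to $w$ almost everywhere. By monotone convergence and Dini's theorem, $F(g(\xi))\to F(w)$ uniformly in $\xi$. Since $R(g(\xi))\le R(w)$ and $D(g(\xi))\le D(w)$, any large $M$ will do.

By \eqref{m}, for large $s$ the map $\tilde g=s^{-\omega}g_s$ satisfies $D<c$, $A>L$ and $E<0$ on $\partial\B^k$. Any of its values can serve as $v$. The map $h_0(\xi)=|\xi|\,\tilde g(\xi/|\xi|)$ is admissible, and \eqref{mm} holds with $\beta=L/2-1$ by Lemma \ref{link}(ii). Proposition \ref{main} gives a relaxed solution with $E(u)\ge L/2-1$.
\end{proof}

For $\phi\ge\rho$ we set
\[
\Psi=E-\frac Q\phi=\Big(\frac12-\frac1\phi\Big)A+\Big(1-\frac\rho\phi\Big)R,\qquad
\mathcal N(c)=\{u\in H^1\setminus\{0\}:D(u)\le c,\ Q(u)\le0\}.
\]

\begin{lemma}\label{gs}
Let $\phi\ge\rho$, with $c>c_1$ if $\gamma>0$ and $q=q_3$. Then $\inf_{\mathcal N(c)}\Psi=m(c)$, this infimum is attained in $\mathcal N(c)$, and every minimizer is a relaxed solution. There is a nonnegative minimizer, which can be taken radial if $\gamma>0$. A minimizer with $\lambda>0$ is a ground state of $(P_c)$ with energy $m(c)$.
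\end{lemma}

\begin{proof}
The set $\mathcal N(c)$ is nonempty, since it contains the function $v$ of Lemma \ref{high}. Let $\mathcal U=H^1\setminus\{0\}$ if $\phi>\rho$, and $\mathcal U=\{F>R\}$ if $\phi=\rho$. This open set contains $\mathcal N(c)$. For $u\in\mathcal U$, the function
\[
s^{-\phi}Q(u_s)=s^{2-\phi}A+\rho s^{\rho-\phi}R-\phi F
\]
has negative derivative and changes sign. Hence $J(u)=\max_{s>0}E(u_s)$ is attained at its unique zero. By the implicit function theorem, $J\in C^1(\mathcal U)$, and $J'(u)=E'(u)$ when $Q(u)=0$. Since $\Psi(u_s)$ is strictly increasing in $s$, we have $\Psi\ge J$ on $\mathcal N(c)$, with equality only when $Q=0$. Therefore
\[
\inf_{\mathcal N(c)}\Psi=\inf\{J(u):u\in\mathcal U,\ D(u)\le c\},\qquad m(c)=\inf_{\mathcal U\cap S(c)}J .
\]
These numbers agree. Indeed, if $u\in\mathcal U$ and $D(u)<c$, fix $w\in S(1)$ and choose bounded $t_n$ with $u+t_nw_{1/n}\in S(c)$. Along this sequence $A,R,F$ converge to their values at $u$, and hence so does $J$.

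A minimizing sequence $(u_n)\subset\mathcal N(c)$ is bounded. From $A\le\phi F\le KA^{\phi/2}$ we get $F(u_n)\ge1/K$. By Lions' vanishing lemma we may assume, after translations, that $u_n\to u\ne0$ weakly and almost everywhere. If $Q(u)>0$, the Brezis--Lieb splitting gives $u_n-u\in\mathcal N(c)$ for large $n$. Then $m(c)\le\Psi(u_n-u)=m(c)-\Psi(u)+o(1)$, which is false. So $u\in\mathcal N(c)$, and $u$ is a minimizer by lower semicontinuity.

Every minimizer has $Q=0$ and minimizes $J$ on $\mathcal U\cap\{D\le c\}$. The multiplier rule for this inequality constraint shows that it is a relaxed solution. If $u$ is a minimizer, so is $|u|$, and so is its symmetrization when $\gamma>0$. The last assertion holds because all solutions of $(P_c)$ lie on $\mathcal M(c)$.
\end{proof}

In the coercive case, put
\[
\theta=\frac{\phi-2}{\rho-2}\in(0,1),\qquad\eta=\frac{\Theta}{2(\rho-2)}>0,\qquad W=\frac{F}{D^\eta A^{1-\theta}R^\theta}.
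\]
The quotient $W$ is invariant under $u\mapsto tu_s$. It is bounded: we may normalize $D=1$ and $A=R$, and then \eqref{GN} and \eqref{coer} give $F\le K\min\{A^{\phi/2},A^t\}\le KA$. With $\theta_0=\theta^\theta(1-\theta)^{1-\theta}$, define $c_*$ and $c^*$ by
\[
c_*^{\,\eta}=\frac{\rho^\theta}{\phi\,\theta_0\sup_{H^1}W},\qquad(c^*)^\eta=\frac{2^{\theta-1}}{\theta_0\sup_XW}.
\]
Since $2^{1-\theta}\rho^\theta<2(1-\theta)+\rho\theta=\phi$, we have $c_*<c^*$. If $\gamma>0$, the two suprema agree by symmetrization, so that $(c_*/c^*)^\eta=2^{1-\theta}\rho^\theta/\phi$.

\begin{lemma}\label{thr}
Let the problem be coercive. Then $Q>0$ on $S(c)$ for $c<c_*$. For $u\in X\setminus\{0\}$ we have $E(u)>0$ if $D(u)<c^*$, and $E(u)\ge0$ if $D(u)=c^*$. For $c>c^*$, there is $v\in X$ with $D(v)<c$ and $E(v)<0$, and the minimum of $E$ on $\{u\in X:D(u)\le c\}$ is negative and attained by a nonnegative relaxed solution.
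\end{lemma}

\begin{proof}
For $y,z>0$ we have $y+z\ge y^{1-\theta}z^\theta/\theta_0$, with equality when $\theta y=(1-\theta)z$. Hence
\[
Q\ge A^{1-\theta}R^\theta\Big(\frac{\rho^\theta}{\theta_0}-\phi WD^\eta\Big),\qquad
E\ge A^{1-\theta}R^\theta\Big(\frac{2^{\theta-1}}{\theta_0}-WD^\eta\Big).
\]
This proves the sign statements. Let $c>c^*$. Choose $u\in X$ with $W(u)$ close to $\sup_XW$, and multiply it by a constant so that its mass is slightly less than $c$. A dilation then produces equality in the second estimate, which gives $v$. By \eqref{coer} and weak lower semicontinuity, the minimum is attained. Taking the absolute value and applying the multiplier rule completes the proof.
\end{proof}

\subsection{The case $\gamma<0$, $\mu>0$}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(a) Lemma \ref{high} gives radial relaxed solutions with $E(u_k)\to\infty$. It suffices to show that $\lambda_k>0$ for large $k$. In case (i) we have $\phi>\rho$, so by Lemma \ref{zero}(ii) the solutions with $\lambda=0$ and $D\le c$ have bounded energy. In case (ii) there is no nontrivial radial solution with $\lambda=0$, by Lemma \ref{zero}(iv). In case (iii) there is none with $D\le c$, by Lemma \ref{zero}(ii). In case (ii), Lemmas \ref{mp} and \ref{high} also give a nonnegative radial relaxed solution. It has $\lambda>0$, and it is positive because $p\ge2$.

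If $2_\alpha<p\le\bar p$, then $0<\rho\le2<\phi$ and $2<q_1<q_3<q$. The argument for case (i) uses only $\omega=0$, $\phi>\max\{2,\rho\}$ and \eqref{HLS}, so it applies unchanged.

(b) The nonnegative minimizer of Lemma \ref{gs} has $\lambda>0$. This follows from Lemma \ref{zero}(iv) under (L), and from Lemma \ref{zero}(ii) for small $c$.

(c) Nonexistence follows from Lemmas \ref{poh} and \ref{thr}. For $c>c^*$, Lemmas \ref{thr} and \ref{mp} give nonnegative radial relaxed solutions $u^\pm$ with $E(u^+)<0<E(u^-)$. We have $\lambda^->0$ by Lemma \ref{zero}(iii). If $q\le q_1$ or (L) holds, then $\lambda^+>0$ by Lemma \ref{zero}(i) or (iv). \qed

\subsection{The case $\gamma>0$, $\mu<0$}

\begin{lemma}\label{decay}
Let $N\ge5$ and $q<q_1$. Then $m(c)$ is not attained on $\mathcal M(c)$ for large $c$.
\end{lemma}

\begin{proof}
Let $c\ge1$, and suppose that $m(c)$ is attained on $\mathcal M(c)$. By Lemma \ref{gs} and symmetrization, there is a nonnegative, radially nonincreasing solution $u\in S(c)$ with $\lambda\ge0$ and $\Psi(u)=m(c)\le m(1)$. Below, $K$ is independent of $c$. Since $\phi>\rho$, we have $A(u)+C(u)\le K$. Hence $u\le K|x|^{-N/q}$, and $\int_{|x|<2}(u^p+u^2)\le K$ by the Sobolev inequality.

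Consider
\[
\sigma(\nu)=\min\{\nu p,N\}-\alpha-\nu(q-p),\qquad N/q\le\nu\le N/2 .
\]
This function is positive. Indeed, $q<q_1$ gives $\nu(2p-q)\ge N(2p-q)/q>\alpha$. Also $\nu p\le Np/2<N+\alpha$, because $N\ge5$ and $p<2_\alpha^*$, and so
\[
\nu(q-p)<\nu p\,\frac{N-\alpha}{N+\alpha}<N-\alpha .
\]
Fix $\delta>0$ with $2\delta<\min\{\min\sigma,\ N-\alpha,\ 1\}$.

Suppose that $u\le K|x|^{-\nu}$ for $|x|\ge1$, with $\nu\in[N/q,N/2]$. Put $\nu_1=\min\{\nu p,N\}-\delta$ and $\nu'=\nu+\delta/(q-1)$. Since $\nu p>(N+\alpha)/2$, we have $\alpha<\nu_1<N$. Also $u^p\le K|x|^{-\nu_1}$ for $|x|\ge1$. Therefore $I_\alpha*u^p\le K|x|^{\alpha-\nu_1}$ for $|x|\ge2$, and in this region
\[
-\Delta u+|\mu|u^{q-1}\le K|x|^{\alpha-\nu_1-\nu(p-1)}\le K|x|^{-\nu'(q-1)} .
\]
The function $Z=M|x|^{-\nu'}$ is superharmonic, since $\nu'\le(N+1)/2\le N-2$. Choose $M$, independently of $c$, so that $|\mu|M^{q-1}\ge K$ and $Z\ge u$ on $|x|=2$. On the set $\{u>Z,\ |x|>2\}$, the function $u-Z$ is subharmonic, and it vanishes on the boundary and at infinity. So this set is empty, and $u\le K|x|^{-\nu'}$ for $|x|\ge1$.

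After finitely many steps, the exponent exceeds $N/2$. It follows that $c=D(u)\le K$.
\end{proof}

For the next two lemmas let $q>q_3$. We put $G_\lambda=E+\frac\lambda2D$.

\begin{lemma}\label{apriori}
For each $c>0$, the frequencies of the solutions of \eqref{eq} with $0<D(u)\le c$ lie in a compact subset of $(0,\infty)$. The radial ones among these solutions form a compact subset of $(0,\infty)\times X$.
\end{lemma}

\begin{proof}
From $Q=0$, \eqref{coer} and \eqref{GN} we get $A+R\le K$ and $A\ge1/K$. Also $c_*\le D\le c$. Since $f\rho>r\phi$, identity \eqref{id1} gives $1/K\le\lambda\le K$. Now apply Lemma \ref{comp}.
\end{proof}

Fix $\varepsilon>0$ with $(q-2p)\varepsilon<\alpha$, and let $u^t=t^\varepsilon u(\cdot/t)$. This scaling multiplies $A,D,R,F$ by $t^{e_1},t^{e_2},t^{e_3},t^{e_4}$, where
\[
0<e_1=N-2+2\varepsilon<e_2=N+2\varepsilon<e_3=N+q\varepsilon<e_4=N+\alpha+2p\varepsilon .
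\]
Define
\[
P_\lambda=\frac{e_1}2A+\frac{e_2}2\lambda D+e_3R-e_4F,\qquad\ell(\lambda)=\inf\{G_\lambda(u):u\ne0,\ P_\lambda(u)=0\}.
\]
The functional $P_\lambda(u)$ is the derivative of $G_\lambda(u^t)$ at $t=1$. It vanishes on solutions, being a combination of $Q(u)$ and $G_\lambda'(u)u$.

\begin{lemma}\label{action}
For each $\lambda>0$, the level $\ell(\lambda)$ is attained, and the minimizers are exactly the action ground states. The symmetrization of a minimizer is again a minimizer. The function $\ell$ is locally Lipschitz, and $\ell(\lambda)/\lambda\to\infty$ as $\lambda\to0$ and as $\lambda\to\infty$. For each action ground state $w$ at frequency $\lambda$,
\begin{equation}\label{dini}
\ell(\lambda')\le\ell(\lambda)+\tfrac12D(w)(\lambda'-\lambda)+o(|\lambda'-\lambda|)\qquad\text{as }\lambda'\to\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The functional $\Psi_\lambda=G_\lambda-P_\lambda/e_4$ is a combination of $A,\lambda D,R$ with fixed positive coefficients. For $u\ne0$, the function $t^{-e_4}P_\lambda(u^t)$ has negative derivative and changes sign. As in Lemma \ref{gs}, $J_\lambda(u)=\max_tG_\lambda(u^t)$ is therefore $C^1$ in $(\lambda,u)$, it has the same derivatives as $G_\lambda(u)$ at points where $P_\lambda(u)=0$, and
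\[
\ell(\lambda)=\inf_{u\ne0}J_\lambda(u)=\inf\{\Psi_\lambda(u):u\ne0,\ P_\lambda(u)\le0\}.
\]
For the last problem we can choose a minimizing sequence in $X$, by symmetrization. It is bounded, and $\|u\|_{H^1}^2\le KF(u)\le K\|u\|_{H^1}^{2p}$ keeps $F$ away from zero. Its weak limit is therefore a minimizer, and has $P_\lambda=0$. Every minimizer is a critical point of $J_\lambda$, hence a solution. This proves the first two assertions. The inequality $\ell(\lambda')\le J_{\lambda'}(w)$ gives \eqref{dini}.

The function $\ell$ is nondecreasing. For $\vartheta>1$, choose $t$ with $t^{e_4-e_3}=\vartheta$. Then $P_{\vartheta\lambda}(w^t)\le t^{e_4}P_\lambda(w)=0$, and so
\[
\ell(\vartheta\lambda)\le\Psi_{\vartheta\lambda}(w^t)\le\vartheta^{e_4/(e_4-e_3)}\ell(\lambda).
\]
Hence $\ell$ is locally Lipschitz. Finally, $\ell(\lambda)\ge\lambda D(w)/K$, and $D(w)\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$ by Lemma \ref{apriori}.
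\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
(a) Here $\phi>\rho$. The sequence of solutions is given by Lemmas \ref{high} and \ref{zero}(ii). The nonnegative radial minimizer of Lemma \ref{gs} has $\lambda>0$ if $q\ge q_1$, if $c$ is small, or if $N\le4$, by parts (i), (ii) and (iv) of Lemma \ref{zero} respectively. The last assertion is Lemma \ref{decay}.

(b) If $c\le c_1$, then $F\le R$ on $S(c)$ by \eqref{c1}. Hence $Q=A+\phi(R-F)>0$, and there is no solution. If $c>c_1$, apply Lemmas \ref{high} and \ref{gs}. Since $q_3>q_1$, all relaxed solutions have $\lambda>0$ by Lemma \ref{zero}(i).

(c) Again all relaxed solutions have $\lambda>0$. Part (i) follows from Lemma \ref{thr}.

We next prove (iii). By symmetrization, the statements about $E$ in Lemma \ref{thr} hold on all of $H^1$. For $c<c^*$ we have $E>0$ on $S(c)$, while $E(u_s)\to0$ as $s\to0$. So the infimum is zero and is not attained. For $c>c^*$, the minimizer in Lemma \ref{thr} has mass $c$ and minimizes $E$ on $S(c)$. Letting $c\downarrow c^*$ and using Lemma \ref{apriori}, we obtain a positive radial solution $(\lambda^*,w^*)$ of mass $c^*$ with $E(w^*)\le0$. Thus $E(w^*)=0$, and (iii) is proved.

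For (ii), let $c_0$ be the infimum of the masses of all action ground states. Then $c_0\ge c_*$. By symmetrization, Lemma \ref{apriori} and the continuity of $\ell$, this infimum is attained at some frequency $\lambda_0$. Write $\chi_c(\lambda)=\ell(\lambda)-\lambda c/2$.

\textbf{Step 1. $c_0<c^*$.} We have $\chi_{c^*}(\lambda^*)\le E(w^*)=0$, whereas $\chi_{c^*}(\lambda)>0$ for small $\lambda$. Since $\chi_{c^*}$ is locally Lipschitz, it has a negative derivative at some point. By \eqref{dini}, the action ground states at that frequency have mass less than $c^*$.

\textbf{Step 2. The first solution.} Let $c>c_0$. By \eqref{dini}, $\chi_c(\lambda)<\chi_c(\lambda_0)$ for $\lambda$ slightly larger than $\lambda_0$. Also $\chi_c(\lambda)\to\infty$ as $\lambda\to\infty$. So $\chi_c$ attains its minimum over $[\lambda_0,\infty)$ at some $\lambda^+>\lambda_0$. Let $u^+$ be a positive radial action ground state at $\lambda^+$. Applying \eqref{dini} on both sides of $\lambda^+$ gives $D(u^+)=c$. Moreover,
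\[
E(u^+)=\chi_c(\lambda^+)<\chi_c(\lambda_0),\qquad P_{\lambda_0}(u^+)<P_{\lambda^+}(u^+)=0 .
\]

\textbf{Step 3. The second solution.} Let $v=tu^+$, with $t<1$ so close to $1$ that $E(v)<\chi_c(\lambda_0)$ and $P_{\lambda_0}(v)<0$. Take $k=1$ and $h_0(\xi)=\xi v$. Since $P_{\lambda_0}>0$ on a punctured neighbourhood of $0$, every path from $0$ to $v$ contains a point $u\ne0$ with $P_{\lambda_0}(u)=0$. At this point
\[
E_n(u)\ge\chi_c(\lambda_0)+\Big(\frac{D(u)}c\Big)^n-\frac{\lambda_0}2\big(D(u)-c\big)\ge\chi_c(\lambda_0)\qquad\text{for }n\ge\frac{\lambda_0c}2 .
\]
The last inequality is obvious if $D(u)\le c$, and follows from Bernoulli's inequality otherwise. Together with Lemma \ref{link}(i), this gives \eqref{mm} with $\beta=\max\{\chi_c(\lambda_0),\delta/4\}$. Proposition \ref{main} yields a positive radial solution $u^-$ of $(P_c)$ with $E(u^-)\ge\beta>\max\{0,E(u^+)\}$. \qed

\subsection{The case of weak repulsion}

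\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $\epsilon$ be the absolute value of the negative coefficient, and let $E^0=\frac12A-F$. We choose numbers $L_j,M_j$ and admissible maps $h_j:\B^{k(L_j)}\to X$ inductively for $j=1,\dots,l$. Start with $L_1=6$. Given $L_j$, dilation as in Lemma \ref{high} provides $h_j$ with $A>L_j$ and $E^0<-1$ on the boundary. Put $M_j=1+\max E^0\circ h_j$, and choose $L_{j+1}>L_j$ with $L_{j+1}/2-1>M_j$.

Let $M=\max_jM_j$. Fix $\Lambda>2(\phi M+2)/(\phi-2)$ larger than all values of $A\circ h_j$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,\Lambda]$ and to $0$ on $[2\Lambda,\infty)$. Replace $R$ by $\zeta(A)R$, and denote the resulting functionals by $\tilde E$, $\tilde E_n$ and $\tilde Q=\frac d{ds}\tilde E(u_s)|_{s=1}$.

For small $\epsilon$ we have $R\circ h_j\le1$. The proofs of Lemmas \ref{PS} and \ref{link} apply to $\tilde E$ unchanged. For each $j$ they give a sequence $(u_n)$ satisfying \eqref{ps} for the modified functionals, at levels between $L_j/2-1$ and $M_j+o(1)$. Now
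\[
\phi\tilde E_n-\tilde Q=\Big(\frac\phi2-1\Big)A+\phi\Pi_n+\big((\phi-\rho)\zeta(A)-2A\zeta'(A)\big)R .
\]
By \eqref{GN}, the last term is at most $K\epsilon(1+\Pi_n)$ in absolute value for large $n$, with $K$ independent of $\epsilon$ and $n$. If $K\epsilon\le1$, it follows that $\Pi_n(u_n)$ is bounded and that $A(u_n)<\Lambda$ for large $n$. So $\tilde E=E$ near $u_n$.

Step 2 of Proposition \ref{main} now gives a radial relaxed solution $u$ with $L_j/2-1\le E(u)\le M_j$ and $A(u)\le\Lambda$. For small $\epsilon$ we have $R(u)\le K\epsilon\le1$, and so $A(u)\ge2(E(u)-R(u))\ge2$. By \eqref{id1}, $\lambda>0$ once $\epsilon$ is small enough. The $l$ energy intervals are disjoint, which completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{BV} T. Bartsch, S. de Valeriola, Normalized solutions of nonlinear Schr\"odinger equations, Arch. Math. 100 (2013), 75--83.

\bibitem{BFG} J. Bellazzini, L. Forcella, V. Georgiev, Ground state energy threshold and blow-up for NLS with competing nonlinearities, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), 955--988.

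\bibitem{BJL} J. Bellazzini, L. Jeanjean, T. Luo, Existence and instability of standing waves with prescribed norm for a class of Schr\"odinger--Poisson equations, Proc. Lond. Math. Soc. 107 (2013), 303--339.

\bibitem{BGH} D. Bhimani, T. Gou, H. Hajaiej, Normalized solutions to nonlinear Schr\"odinger equations with competing Hartree-type nonlinearities, arXiv:2209.00429.

\bibitem{BM} B. Bieganowski, J. Mederski, Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth, J. Funct. Anal. 280 (2021), 108989.

\bibitem{BES} B. Buffoni, M. J. Esteban, E. S\'er\'e, Normalized solutions to strongly indefinite semilinear equations, Adv. Nonlinear Stud. 6 (2006), 323--347.

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, A Lagrangian approach for prescribed mass solutions of cubic-quintic Schr\"odinger equations and $L^2$-supercritical problems, arXiv:2602.19751.

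\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, Action versus energy ground states in nonlinear Schr\"odinger equations, Math. Ann. 385 (2023), 1545--1576.

\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JL} L. Jeanjean, S.-S. Lu, Normalized solutions with positive energies for a coercive problem and application to the cubic--quintic nonlinear Schr\"odinger equation, Math. Models Methods Appl. Sci. 32 (2022), 1557--1588.

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, M. Vi\c{s}an, Solitons and scattering for the cubic--quintic nonlinear Schr\"odinger equation on $\R^3$, Arch. Ration. Mech. Anal. 225 (2017), 469--548.

\bibitem{Li} X. Li, Nonexistence, existence and symmetry of normalized ground states to Choquard equations with a local perturbation, arXiv:2103.07026.

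\bibitem{Lieb} E. H. Lieb, Thomas--Fermi and related theories of atoms and molecules, Rev. Modern Phys. 53 (1981), 603--641.

\bibitem{LM} Z. Liu, V. Moroz, Limit profiles for singularly perturbed Choquard equations with local repulsion, arXiv:2107.05065.

\bibitem{Luo} T. Luo, Multiplicity of normalized solutions for a class of nonlinear Schr\"odinger--Poisson--Slater equations, J. Math. Anal. Appl. 416 (2014), 195--204.

\bibitem{MZ} J. Mederski, X. Zeng, Normalized ground state solutions to the nonlinear Born--Infeld problem, arXiv:2611.18361; see also arXiv:2611.33502.

\bibitem{MMV} C. Mercuri, V. Moroz, J. Van Schaftingen, Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency, Calc. Var. Partial Differential Equations 55 (2016), 146.

\bibitem{MS} V. Moroz, J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, J. Funct. Anal. 265 (2013), 153--184.

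\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{YHSW} S. Yao, H. Hajaiej, J. Sun, T.-F. Wu, Standing waves for the NLS equation with competing nonlocal and local nonlinearities: the double $L^2$-supercritical case, arXiv:2102.10268.

\end{thebibliography}

\end{document}
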